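# A short proof of the $L\log\log L$ inequality for lacunary spherical means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger, Tao and Wright proved that the lacunary spherical maximal operator satisfies a weak type $L\log\log L$ inequality. We give a short proof, based on one greedy decomposition and one telescoping sum. The same argument applies to nonisotropic dilations, and in particular to the maximal function along the parabola.

## 1. Introduction

Let $d\ge2$, and let $\sigma_k$ be normalized surface measure on the sphere $\{|x|=2^k\}$ in $\mathbb R^d$. Write $\sigma=\sigma_0$ and
$$
\mathcal Mf=\sup_{k\in\mathbb Z}|\sigma_k*f|,\qquad \Phi(t)=t\log\log(e^2+t).
$$

**Theorem 1** (Seeger–Tao–Wright [9]). *There is a constant $C=C(d)$ such that, for all measurable $f$ and all $\alpha>0$,*
$$
|\{x\in\mathbb R^d:\mathcal Mf(x)>\alpha\}|\le\int\Phi\Big(\frac{C|f(x)|}{\alpha}\Big)\,dx. \tag{1}
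$$

By the usual density argument, it follows that $\sigma_k*f\to f$ almost everywhere as $k\to-\infty$ whenever $f$ is locally in $L\log\log L$.

### Previous results

Calderón [1] and Coifman–Weiss [5] proved that $\mathcal M$ is bounded on $L^p$ for $p>1$. Christ and Stein [3] proved a local $L\log L\to L^{1,\infty}$ bound, and Christ [2] proved an $H^1\to L^{1,\infty}$ bound. Theorem 1 is proved in [9], and in greater generality in [10]. The best known result on the Orlicz scale is due to Cladek and Krause [4], who reach $L\log\log\log L\,(\log\log\log\log L)^{1+\varepsilon}$. Whether $\mathcal M$ is of weak type $(1,1)$ is open; see [7, 8].

The proof in [9] starts with a Whitney decomposition and a decomposition of $f$ by height. It splits each resulting set into "generalized boxes", using an extremal problem for Hausdorff content and an induction on scales. It then subtracts polynomial projections, and estimates diagonal and off-diagonal interactions using bounds for a localized version of $\sigma_k*\sigma_k$ and its derivatives.

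The only simplification I know of is in [4, §2], where the generalized boxes are replaced by a greedy removal of heavy dyadic cubes. That argument keeps the Whitney decomposition, the polynomial projections and the kernel bounds. It restricts the heights of $f$ and refers to [9] for the off-diagonal terms.

### What is new

The contribution of this paper is the proof of Theorem 1 in Section 2. It has two new ingredients.

1. **A telescoping square function estimate** (Lemma 2). We compare $\sigma$ with the kernel $K=c_d|x|^{-1}e^{-|x|}$. The squared $L^2$ error at one scale is bounded by the difference of the $K$-energies at two consecutive scales. For an increasing sequence of functions, these differences telescope. This replaces all the almost orthogonality arguments.
2. **A summable factor $j^{-2}$ in the stopping rule.** With this factor, a single greedy decomposition of $f$ itself gives the hypothesis of Lemma 2. The price is $O(1+\log j)$ scales for a piece of average height $\gtrsim 2^{j/2}$, which accounts for the double logarithm.

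We need no Whitney or Calderón–Zygmund decomposition, decomposition by height, Hausdorff content, moment conditions, or pointwise bounds for $\sigma*\sigma$. We also use neither the Hardy–Littlewood maximal theorem nor the $L^2$ boundedness of $\mathcal M$.

Several ideas are inherited. Balancing an exceptional set against an $L^2$ estimate through a stopping time comes from Christ [2], and our greedy removal is a variant of the one in [4]. Estimating a few intermediate scales in $L^1$ comes from [9]. Controlling a maximal function by a smoother average and a square function is classical; see [6].

### Notation and facts used

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$. Balls are open, and $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$. Set
$$
K(x)=c_d\,\frac{e^{-|x|}}{|x|},\qquad K_k(x)=2^{-kd}K(2^{-k}x),
$$
where $c_d$ is chosen so that $\int K=1$. Apart from Plancherel's theorem, we use only two classical facts:
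$$
|\widehat\sigma(\xi)|\lesssim|\xi|^{-(d-1)/2},\qquad \widehat K(\xi)=(1+|\xi|^2)^{-(d-1)/2}. \tag{2}
$$
For the first, see [12, Ch. VIII, §3]. The second says that $K$ is the Bessel kernel of order $d-1$. It follows by taking Fourier transforms of the Gaussians in the subordination formula
$$
\frac{e^{-|x|}}{|x|}=\frac1{2\sqrt\pi}\int_0^\infty e^{-t}e^{-|x|^2/(4t)}\,t^{-3/2}\,dt.
$$

## 2. Proof of Theorem 1

**Lemma 2.** *Let $0\le g_1\le\dots\le g_N$ be bounded integrable functions such that $K_k*g_k\le\lambda$ for each $k$. Then*
$$
\sum_{k=1}^N\|\sigma_k*g_k-K_k*g_k\|_2^2\lesssim\lambda\|g_N\|_1 .
$$

*Proof.* We have
$$
|\widehat\sigma(\xi)-\widehat K(\xi)|^2\lesssim\min(|\xi|^2,|\xi|^{1-d})\lesssim\widehat K(\xi)-\widehat K(2\xi). \tag{3}
$$
The first inequality holds by (2) and because $\widehat\sigma$ and $\widehat K$ are smooth and equal to $1$ at the origin. For the second, the formula for $\widehat K$ shows that the right side is continuous, positive for $\xi\neq0$, comparable to $|\xi|^2$ near $0$, and comparable to $|\xi|^{1-d}$ near infinity.

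For real $h\in L^2$, put $E_k(h)=\int h\,(K_k*h)$. Plancherel's theorem and (3), applied at $2^k\xi$, give
$$
\|\sigma_k*h-K_k*h\|_2^2\lesssim E_k(h)-E_{k+1}(h).
$$
Set $g_0=0$. Since $E_{N+1}(g_N)\ge0$, and since $K$ is even and nonnegative,
$$
\begin{aligned}
\sum_{k=1}^N\big[E_k(g_k)-E_{k+1}(g_k)\big]
&\le\sum_{k=1}^N\big[E_k(g_k)-E_k(g_{k-1})\big]\\
&=\sum_{k=1}^N\int(g_k-g_{k-1})\,\big(K_k*(g_k+g_{k-1})\big)\\
&\le2\lambda\sum_{k=1}^N\int(g_k-g_{k-1})=2\lambda\|g_N\|_1.\qquad\square
\end{aligned}
$$

To prove Theorem 1, it suffices to find $C_1,C_2\ge1$, depending only on $d$, such that
$$
\Big|\Big\{\max_{1\le k\le N}\sigma_k*f>C_1\Big\}\Big|\le C_2\int\Phi(f) \tag{4}
$$
for every $N$ and every bounded integrable Borel function $f\ge0$. Indeed, dilating $f$ gives (4) for any finite range of $k$. Monotone convergence then gives it for the supremum over $\mathbb Z$ and all Borel $f\ge0$. Changing $f$ on a null set changes each $\sigma_k*f$ only on a null set, so all measurable $f\ge 0$ are covered. Applying this to $C_1|f|/\alpha$ and using $C_2\Phi(t)\le\Phi(C_2t)$ gives (1).

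### Step 1. The decomposition

Put $g_{N+1}=f$. For $k=N,N-1,\dots,1$ in turn, start with $h=g_{k+1}$ and do the following.

> As long as there are an integer $j\ge1$ and a ball $B$ of radius $2^{k-j}$ with
> $$\int_Bh>2^{kd}\,2^{-j}j^{-2}, \tag{5}$$
> choose one such ball, call $b=h\mathbf 1_B$ a *piece of stage $k$*, and replace $h$ by $h-b$. When there is no such ball, put $g_k=h$.

By (5), every piece satisfies
$$
\frac1{|B|}\int_B b\gtrsim2^{j(d-1)}j^{-2}\gtrsim2^{j/2}. \tag{6}
$$
Since $f$ is bounded, (6) bounds $j$. Each removal therefore takes away at least a fixed positive mass, and the process terminates.

The pieces are restrictions of $f$ to disjoint sets, and $0\le g_1\le\dots\le g_N\le f$. For each $k$, the function $f$ is the sum of $g_k$ and the pieces of stage at least $k$. For a piece $b$ of stage $m$, write $T_b=\sum_{k=1}^m\sigma_k*b$. Then
$$
\max_{1\le k\le N}\sigma_k*f\le\max_{1\le k\le N}\sigma_k*g_k+\sum_bT_b. \tag{7}
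$$

### Step 2. The functions $g_k$

By construction, $g_k$ has integral at most $2^{kd}2^{-j}j^{-2}$ over every ball of radius $2^{k-j}$, $j\ge1$. To estimate $K_k*g_k(x)$, split the integral into two families of shells.

- On the shell $2^{k-j-1}\le|x-y|<2^{k-j}$, where $j\ge1$, we have $K_k(x-y)\lesssim2^{-kd}2^j$.
- On the shell $n2^{k-1}\le|x-y|<(n+1)2^{k-1}$, where $n\ge1$, we have $K_k(x-y)\lesssim2^{-kd}e^{-n/2}$. This shell is covered by $O(n^d)$ balls of radius $2^{k-1}$.

Hence
$$
K_k*g_k(x)\lesssim\sum_{j\ge1}j^{-2}+\sum_{n\ge1}n^de^{-n/2},
$$
so $K_k*g_k\le\lambda$ for a constant $\lambda=\lambda(d)$. Chebyshev's inequality and Lemma 2 now give
$$
\Big|\Big\{\max_{1\le k\le N}\sigma_k*g_k>\lambda+1\Big\}\Big|
\le\sum_{k=1}^N\|\sigma_k*g_k-K_k*g_k\|_2^2\lesssim\|f\|_1\lesssim\int\Phi(f). \tag{8}
$$

### Step 3. The pieces

Let $b$ be a piece of stage $m$, whose ball $B$ has center $x_B$ and radius $r=2^{m-j}$. We claim that
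$$
\int\min(1,T_b)\lesssim(1+\log j)\|b\|_1\lesssim\int\Phi(b). \tag{9}
$$

Put $\rho=2^mj^{-2}$, and note that $r\le2\rho$. The function $\sigma_k*b$ vanishes outside the set $\{x:\,||x-x_B|-2^k|<r\}$. This set lies in $B(x_B,2r)$ if $2^k\le r$, and has measure $\lesssim r2^{k(d-1)}$ otherwise. So all the terms of $T_b$ with $2^k\le\rho$ vanish outside a single set of measure
$$
\lesssim r^d+r\rho^{d-1}\lesssim r\rho^{d-1}\le2^{md}2^{-j}j^{-2}<\|b\|_1,
$$
where the last inequality is (5). There are at most $1+2\log_2j$ other terms, namely those with $\rho<2^k\le2^m$, and each has integral $\|b\|_1$. This proves the first inequality in (9).

At least half the mass of $b$ lies where $b$ exceeds half its mean over $B$. By (6), we have $b\gtrsim2^{j/2}$ on that set, and hence $\log\log(e^2+b)\gtrsim1+\log j$. This proves the second inequality in (9).

Since the pieces are restrictions of $f$ to disjoint sets, (9) gives
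$$
\Big|\Big\{\sum_bT_b>1\Big\}\Big|\le\sum_b\int\min(1,T_b)\lesssim\sum_b\int\Phi(b)\le\int\Phi(f). \tag{10}
$$
Together, (7), (8) and (10) prove (4) with $C_1=\lambda+2$. This completes the proof of Theorem 1. $\blacksquare$

## 3. Other measures and dilations

This section is not needed for Theorem 1. The spherical case was presented separately in [9] because nonisotropic dilations make the argument of [10] much more technical. The proof above extends to them with only small changes.

**Theorem 3.** *Let $0<a<d$, and let $A$ be a real $d\times d$ matrix with $|Ax|\ge q|x|$ for all $x$, where $q>1$. Let $\mu$ be a probability measure on $\mathbb R^d$ with support $S$. Suppose that*

- *$|\widehat\mu(\xi)|=O(|\xi|^{-a/2})$, and*
- *$S$ can be covered by $O(\varepsilon^{-a})$ balls of radius $\varepsilon$, for $0<\varepsilon\le1$.*

*Let $\mu_k$ be the image of $\mu$ under $A^k$. Then (1) holds for $\sup_{k\in\mathbb Z}|\mu_k*f|$, with $C$ depending on $d$, $a$, $A$ and $\mu$.*

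For isotropic dilations, $H^1\to L^{1,\infty}$ bounds under related hypotheses are proved in [11].

*Proof.* We follow Section 2, allowing constants to depend on $d,a,A,\mu$. Let $D=|\det A|$. The reduction to (4) is the same, using dilations by powers of $A$.

*The kernel.* Take
$$
K(x)=c\int_0^\infty e^{-t-|x|^2/(4t)}\,t^{(a-d)/2-1}\,dt,\qquad K_k(x)=D^{-k}K(A^{-k}x),
$$
with $\int K=1$. Then $\widehat K(\xi)=(1+|\xi|^2)^{-a/2}$. Since $t+|x|^2/(8t)\ge|x|/2$, we also have $K(x)\lesssim|x|^{a-d}e^{-|x|/2}$. The matrices $A$ and $A^T$ have the same singular values, so $|A^T\xi|\ge q|\xi|$. Thus (3) becomes
$$
|\widehat\mu(\xi)-\widehat K(\xi)|^2\lesssim\min(|\xi|^2,|\xi|^{-a})\lesssim\widehat K(\xi)-\widehat K(q\xi)\le\widehat K(\xi)-\widehat K(A^T\xi).
$$
Applying this at $(A^T)^k\xi$ proves Lemma 2 for $\mu_k$ exactly as before.

*Step 1.* At stage $k$, use the ellipsoids $B=A^kB'$, where $B'$ is any ball of radius $2^{-j}$, $j\ge1$. Replace (5) by
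$$
\int_Bh>D^k\,2^{-j(d-a)}j^{-2}.
$$
Each piece then has mean $\gtrsim2^{ja}j^{-2}\gtrsim2^{ja/2}$ over $B$. As before, this gives termination and the second inequality in (9).

*Step 2.* Use the shells $2^{-j-1}\le|A^{-k}(x-y)|<2^{-j}$ and $n/2\le|A^{-k}(x-y)|<(n+1)/2$. They contribute $O(j^{-2})$ and $O(n^de^{-n/4})$, respectively, to $K_k*g_k(x)$. So (8) holds.

*Step 3.* It remains to prove the first inequality in (9). Let $b$ be a piece of stage $m$ with ellipsoid $A^mB'$, where $B'$ has radius $r=2^{-j}$. For $i\ge0$, the function $\mu_{m-i}*b$ vanishes outside $A^m(B'+A^{-i}S)$.

If $q^ir\ge1$, then $B'+A^{-i}S$ lies in a fixed concentric dilate of $B'$. If $q^ir<1$, cover $S$ by $O((q^ir)^{-a})$ balls of radius $q^ir$. The map $A^{-i}$ sends each of them into a ball of radius $r$, so $|B'+A^{-i}S|\lesssim q^{-ia}r^{d-a}$.

Hence the terms of $T_b$ with $q^{-ia}\le j^{-2}$ vanish outside a single set of measure
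$$
\lesssim D^m\big(r^d+j^{-2}r^{d-a}\big)\lesssim D^m2^{-j(d-a)}j^{-2}<\|b\|_1 .
$$
There are $O(1+\log j)$ other terms, each with integral $\|b\|_1$. This proves (9), and (10) and (4) follow as before. $\blacksquare$

**Example.** Take $d=2$, $a=1$ and $A=\operatorname{diag}(2,4)$. Let $\mu$ be the image of $\chi(t)\,dt$ under $t\mapsto(t,t^2)$, where $\chi\in C_c^\infty(\mathbb R)$ is nonnegative, is positive on $[0,1]$, and has integral $1$. Van der Corput's lemma gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-1/2}$, and
$$
\sup_{R>0}\frac1R\int_0^R|f(x_1-t,x_2-t^2)|\,dt\lesssim\sup_{k\in\mathbb Z}\mu_k*|f|(x).
$$
So Theorem 3 recovers the weak type $L\log\log L$ inequality of [10] for the maximal function along the parabola.

We do not reprove the results of [10] on singular integrals and on curvature vanishing to finite order, nor the sharper spherical bound of [4].
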